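\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem,xspace}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\test}{\texttt{test}\xspace}
\newcommand{\ggc}{\texttt{group-greedy-c}\xspace}
\newcommand{\linc}{\texttt{linear-c}\xspace}
\newcommand{\cool}{\texttt{cool-greedy}\xspace}

\title{The Query Complexity of Monotone Submodular Cover Is Linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Monotone Submodular Cover (MSCP), which asks for a smallest subset of an $n$-element universe on which a monotone submodular function $f$ reaches a threshold $\tau$. We determine how many queries of $f$ are needed to match the greedy algorithm, both for MSCP and for its dual maximization problem. Our contributions are: (i) A randomized algorithm for MSCP that reaches value $(1-\epsilon)\tau$ with the essentially optimal size factor $(1+\alpha)\ln(1/\epsilon)$ in $O(n)$ queries, for any fixed $\alpha>0$. The number of queries depends neither on $\epsilon$ nor on the size of the optimum; (ii) An algorithm for maximization under a budget $\kappa$ that attains the exact greedy ratio $1-(1-1/\kappa)^\kappa$ in expectation with $7n+1$ queries; and (iii) Matching $\Omega(n)$ lower bounds for both problems. For maximization the bound holds for every constant ratio and every budget up to a constant fraction of $n$, which removes the logarithmic losses from the best previous bound.
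\end{abstract}

\section{Introduction}
A function $f:2^U\to\mathbb{R}$ on a universe $U$ of size $n$ is \textit{submodular} if no element is worth more to a set than to one of its subsets, that is, $f(A\cup\{u\})-f(A)\geq f(B\cup\{u\})-f(B)$ whenever $A\subseteq B$ and $u\notin B$. It is \textit{monotone} if adding elements never lowers its value. Coverage functions, entropy, and many measures of the quality of a data summary have both properties. Evaluating $f$ is often the expensive step, so algorithms are compared by the number of queries of $f$ that they make. Our main subject is the following problem.

\begin{problem}[Monotone Submodular Cover (MSCP)]
Given query access to a monotone submodular function $f:2^U\to\mathbb{R}_{\geq0}$ and a threshold $\tau\leq f(U)$, find a set $OPT$ of minimum size with $f(OPT)\geq\tau$.
\end{problem}

The greedy algorithm reaches $(1-\epsilon)\tau$ with at most $\lceil\ln(1/\epsilon)|OPT|\rceil$ elements, but it spends $n$ queries on each of them. \citet{chen2023} obtained a similar guarantee with about $n\ln^2(1/\epsilon)\ln|OPT|$ queries. Some dependence on $\epsilon$ looks unavoidable. The distance to $\tau$ has to be halved $\log_2(1/\epsilon)$ times, and the set of useful elements can change completely after each halving. We show that a constant number of queries per element nevertheless suffices for the whole run. The contributions of this paper are as follows.

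\begin{itemize}[noitemsep]
\item[(i)] We first give an algorithm for MSCP that returns a set of value at least $(1-\epsilon)\tau$ and, with probability $1-\delta$, of size at most $\lceil(1+\alpha)\ln(1/\epsilon)|OPT|\rceil$. It makes $O(n\ln^4(2/\alpha)\ln(1/\delta))$ queries, whatever $\epsilon$ and $|OPT|$ are. As a consequence, for integer-valued $f$, the classical guarantee of \citet{wolsey1982} for exact cover can be matched up to a factor $1+\alpha$ and rounding with $O(n)$ queries.
\item[(ii)] Next, we consider the dual problem of maximizing $f$ over sets of at most $\kappa$ elements. We give an algorithm that makes $7n+1$ queries and has expected ratio $1-(1-1/\kappa)^\kappa>1-1/e$. This is the guarantee of the greedy algorithm, with no error term.
\item[(iii)] Finally, we prove that both query bounds are optimal up to constant factors. For maximization, any constant ratio needs $\Omega(n)$ queries for every budget up to a constant fraction of $n$, even if $f$ is modular. For MSCP, any size factor $O(\ln(1/\epsilon))$ needs $\Omega(n)$ queries for every $\epsilon\leq1/2$ with $\ln(1/\epsilon)=o(n/\ln n)$.
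\end{itemize}

Table~\ref{tab:results} in the appendix compares these results with earlier ones. The paper is purely theoretical. We count only queries of $f$, we have not optimized constants, and we do not treat elements with unequal costs.

\subsection{Preliminary definitions}
We use the following conventions:
(i) The Monotone Submodular Maximization Problem (MSMP) is, given a budget $\kappa\leq n$, to maximize $f(X)$ subject to $|X|\leq\kappa$, and $OPT_{SM}$ is an optimal solution;
(ii) A query reveals the exact real number $f(X)$ for one set $X\subseteq U$;
(iii) We write $\Delta f(S,u)=f(S\cup\{u\})-f(S)$, $f(u)=f(\{u\})$ and $f_\tau=\min\{f,\tau\}$, and we note that $f_\tau$ is monotone and submodular;
(iv) For MSCP we take $\epsilon\in(0,1/2]$, write $L=\ln(1/\epsilon)$, and call $S$ a \textit{solution} if $f(S)\geq(1-\epsilon)\tau$. We assume that $\emptyset$ is not a solution, which takes one query to check;
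(v) A \textit{draw} is a uniformly random element of $U$, and different draws are independent;
(vi) For $y\in\mathbb{R}^U$ we write $y(S)=\sum_{u\in S}y_u$, and such a set function is called \textit{modular}. The indicator vector of $S$ is $\one_S$.

\subsection{Related Work}
For integer-valued $f$, \citet{wolsey1982} showed that the greedy algorithm solves MSCP within a factor $1+\ln d$, where $d$ is the largest marginal gain. In the bicriteria setting its factor $\ln(1/\epsilon)$ is essentially the best possible with polynomially many queries \citep[see][]{feldman2025}. Faster algorithms come from converting algorithms for MSMP \citep{iyer2013}, or from adapting threshold and sampling methods directly \citep{fahrbach2019,chen2023}. In particular, \citet{chen2023} obtain the size factor $\ln(2/\epsilon)+1$ with $O(\frac n\epsilon\ln\frac n\epsilon)$ queries. They also obtain the factor $(1+\alpha)\lceil\ln(3/\epsilon)\rceil$ with $O(\frac{\alpha}{1+\alpha}n\ln(1/\delta)\ln^2(3/\epsilon)\log_{1+\alpha}|OPT|)$ queries. To our knowledge, every earlier algorithm with size factor $O(\ln(1/\epsilon))$ has a query bound of order at least $n\ln(1/\epsilon)$.

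For MSMP, the greedy algorithm has ratio $1-(1-1/\kappa)^\kappa$ and makes $O(n\kappa)$ queries \citep{nwf1978}, and polynomially many queries cannot beat $1-1/e$ by a constant \citep{nw1978}. The ratio $1-1/e-\epsilon$ is reached by threshold methods \citep{badanidiyuru2014}, with as few as $O(n/\epsilon)$ queries \citep{kuhnle2021,li2022}, and by sampling with $O(n\ln(1/\epsilon))$ queries \citep{mirzasoleiman2015,buchbinder2017}. Closest to our second result is the recent algorithm of \citet{abdi2026}. It makes $4n+1$ queries, works even in the secretary model, and has ratio $1-1/e-O(\log(\kappa+1)/\sqrt\kappa)$. We know of no earlier algorithm that reaches $1-1/e$ for all $\kappa$ with $O(n)$ queries.

Linear lower bounds are not obvious, because one query can involve many elements and returns a real number. For constant-factor MSMP, \citet{kuhnle2021} and \citet{li2022} proved the bound $\Omega(n/\kappa)$, and \citet{li2022} proved $\Omega(n/\log n)$ when $\kappa=\Theta(n)$. \citet{peng2025} strengthened the first bound to $n/\mathrm{polylog}(n)$. Their bound also applies to estimating the optimal value, which we do not consider.

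Several of our tools have precedents. \citet{kuhnle2021} saves queries by treating blocks of elements as single elements, and \citet{fahrbach2019} locate an unknown scale by an imprecise binary search. The analysis in Section~\ref{sec:cover} is similar in spirit to the learn-or-cover argument of \citet{gupta2021}. The way our lower bound spreads $m$ measurements over $n$ coordinates comes from adaptive sensing with Gaussian noise \citep{arias2013}. The randomized stopping rule in the lower bound for MSCP is modeled on the sparse vector technique of differential privacy \citep{dwork2014}.

\section{Algorithms and Theoretical Guarantees}
\label{sec:theory}
Section~\ref{sec:cover} presents the algorithms \ggc and \linc for MSCP. Section~\ref{sec:max} presents \cool for MSMP, and Section~\ref{sec:lower} states the lower bounds. Each part gives the main statement and then the lemmas behind it. Complete proofs are in the appendix.

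\subsection{Monotone submodular cover}
\label{sec:cover}
Suppose first that we have a guess $g\geq1$ that is slightly larger than $|OPT|$. For a current set $S$ with $f(S)<\tau$, rescale the remaining problem as
\[
h_S(X)=g\cdot\frac{f_\tau(S\cup X)-f_\tau(S)}{\tau-f_\tau(S)}.
\]
This function is monotone and submodular, takes values in $[0,g]$, and satisfies $h_S(\emptyset)=0$ and $h_S(OPT\setminus S)=g$. If we only ever add sets $G$ with $h_S(G)\geq|G|$, then we reach a solution with about $gL$ elements, as the greedy algorithm does. The difficulty is to find such sets cheaply.

Our plan is to charge queries to the elements of $OPT$, each of which can be added only once. If every query adds a new element of $OPT$ with probability $\Omega(|OPT|/n)$, then the run ends after $O(n)$ queries, however many other elements it picks up. This is easy to arrange when many elements of $OPT$ have marginal gain about $1$. But the gain may be concentrated on $g/z$ elements of gain about $z$, for an unknown $z$ that changes over time. Querying random blocks of $z$ elements handles one value of $z$, and trying all values costs a factor $\log g$. To avoid this factor we must detect an element of gain $z$ inside a group of many more than $z$ elements. The following test does so by comparing groups with each other.

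\begin{quote}
$\test(z,\rho)$: Make $\rho^2z$ draws and arrange them in $\rho$ \textit{rows}, each consisting of $\rho$ \textit{blocks} of $z$ draws. Find a row of largest $h_S$ value, and within it a block $G$ of largest $h_S$ value. Return $G$ if $h_S(G)\geq z$, and return $\emptyset$ otherwise.
\end{quote}

The test makes $2\rho$ queries. Given $g$ and an accuracy $\eta\in(0,1]$, let $\mathcal Z=\{1,2,4,\dots\}\cap[1,g]$ be the set of \textit{levels}, and define
\[
\rho_z=\max\left\{1,\left\lfloor\min\left\{\frac{z^{1/4}}4,\frac{\eta g}{8z}\right\}\right\rfloor\right\},\qquad
N=\sum_{z\in\mathcal Z}\left(\frac{2}{z^{1/4}}+\frac2{\rho_z}\right),\qquad
B=4nN\left(76+\ln\left(1+\frac2\eta\right)\right).
\]
A \textit{probe} runs at most one test. For each $z\in\mathcal Z$, it runs $\test(z,1)$ with probability $1/(z^{1/4}N)$ and $\test(z,\rho_z)$ with probability $1/(\rho_z^2N)$. With the remaining probability it returns $\emptyset$. By the choice of $N$, a probe makes exactly one query in expectation.

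The algorithm \ggc (Algorithm~\ref{alg:ggc}) adds the results of probes until it has a solution. Our final algorithm \linc (Algorithm~\ref{alg:linc} in the appendix) uses it to search for $g$. It first finds $|OPT|$ up to a constant factor by working on coarsened copies of the instance, and then finishes with a binary search.

\begin{algorithm}[t]
\caption{\ggc}\label{alg:ggc}
\textbf{Input}: $\epsilon,\tau$, a guess $g\geq1$, an accuracy $\eta\in(0,1]$\\
\textbf{Output}: $S\subseteq U$, or \textsc{fail}
\begin{algorithmic}[1]
\If{$gL\geq n$} \textbf{return} $U$ \label{line:all}\EndIf
\State $S\gets\emptyset$
\While{$f(S)<(1-\epsilon)\tau$}
\State $G\gets$ the result of a probe for $h_S$
\State $S'\gets S$, $S\gets S\cup G$
\State (as soon as this loop would exceed $2B$ queries in total, \textbf{return} \textsc{fail})
\EndWhile
\If{$|S|>\lceil gL\rceil$}
\State order $G\setminus S'$ and record the gain under $h_{S'}$ of each element given its predecessors
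\State $S\gets S'\cup\{$the $\lceil gL\rceil-|S'|$ elements of largest recorded gain$\}$\label{line:trim}
\EndIf
\State \textbf{return} $S$
\end{algorithmic}
\end{algorithm}

\begin{restatable}{theorem}{thmcover}\label{thm:cover}
Let $\epsilon,\delta\in(0,1/2]$ and $\alpha\in(0,1]$. On every instance of MSCP, \linc makes $O(n\ln^4(2/\alpha)\ln(1/\delta))$ queries of $f$ and returns a set $S$ with $f(S)\geq(1-\epsilon)\tau$. With probability at least $1-\delta$,
\[|S|\leq\lceil(1+\alpha)\ln(1/\epsilon)|OPT|\rceil.\]
\end{restatable}

Since small values of $\epsilon$ cost nothing, we can also reach $\tau$ exactly when $f$ is integer-valued.

\begin{restatable}{corollary}{corexact}\label{cor:exact}
Let $f$ and $\tau$ be integer-valued and let $d=\max_u\Delta f(\emptyset,u)$. With the number of queries in Theorem~\ref{thm:cover}, one can find $S$ with $f(S)\geq\tau$ such that $|S|\leq\lceil(1+\alpha)|OPT|\ln d\rceil+|OPT|$ with probability at least $1-\delta$.
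\end{restatable}

The main step toward Theorem~\ref{thm:cover} is Lemma~\ref{lem:probe}. It says that a probe either makes constant expected progress toward $\tau$ or has a good chance of adding a new element of $OPT$. If elements of large gain are common, then the simple tests give the first outcome. If they are rare, then the values of the rows are concentrated, and a row that contains a valuable element of $OPT$ stands out.

\begin{restatable}{lemma}{lemprobe}\label{lem:probe}
Let $h:2^U\to[0,g]$ be monotone and submodular with $h(\emptyset)=0$, and let $g'=(1-\eta/4)g$. Suppose that $P\subseteq U$ has $h(P)=g$ and $|P|\leq g'$. Then the result $G$ of a probe for $h$ satisfies
\[
\E[h(G)]\geq\frac1{100N}\qquad\text{or}\qquad\Pr[G\cap P\neq\emptyset]\geq\frac{g'-|P|+1}{4nN}.
\]
\end{restatable}

Neither kind of progress can go on for long, which gives Lemma~\ref{lem:ggc}.

\begin{restatable}{lemma}{lemggc}\label{lem:ggc}
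The algorithm \ggc makes $O(n\ln^2(2/\eta))$ queries of $f$, and it either fails or returns a solution of size at most $\lceil gL\rceil$. If $g\geq(1+\eta)|OPT|$, then it fails with probability at most $1/2$.
\end{restatable}

\subsection{Monotone submodular maximization}
\label{sec:max}
For MSMP we can remove the error term entirely. A threshold algorithm loses value when its threshold $w$ drops below the gain of an optimal element that it has not looked at recently. The algorithm \cool (Algorithm~\ref{alg:cool}) looks at one random element per step and multiplies $w$ by $1-1/n$ per step. At this rate, the chance of overlooking an element shrinks exactly as fast as the ratio of its gain to $w$ grows. The first pass of \cool is the estimate of the optimal value due to \citet{kuhnle2021} and \citet{li2022}. We assume $f(\emptyset)=0$, since subtracting $f(\emptyset)$ only strengthens the guarantee.

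\begin{algorithm}[t]
\caption{\cool}\label{alg:cool}
\textbf{Input}: a budget $\kappa$\\
\textbf{Output}: $S\subseteq U$
\begin{algorithmic}[1]
\State $A\gets\emptyset$
\For{$u\in U$}
\If{$\Delta f(A,u)\geq f(A)/\kappa$} $A\gets A\cup\{u\}$\EndIf
\EndFor
\State $S\gets\emptyset$, $w\gets2f(A)/\kappa$
\For{$t=1,\dots,5n$}\label{line:main}
\If{$n<t\leq4n$} $w\gets(1-1/n)w$, $u\gets$ a fresh draw
\Else{} $u\gets$ the next element of a pass through $U$ \Comment{one first pass and one last pass}
\EndIf
\If{$|S|<\kappa-1$ and $\Delta f(S,u)\geq w$} $S\gets S\cup\{u\}$\EndIf
\EndFor
\State \textbf{return} $S\cup\{\arg\max_{u\in U}\Delta f(S,u)\}$\label{line:last}
\end{algorithmic}
\end{algorithm}

\begin{restatable}{theorem}{thmmax}\label{thm:max}
On every instance of MSMP, \cool makes at most $7n+1$ queries of $f$ and returns a set $S$ with $|S|\leq\kappa$ and
\[\E[f(S)]\geq\left(1-(1-1/\kappa)^\kappa\right)f(OPT_{SM}).\]
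\end{restatable}

For the analysis let $\kappa\geq2$ and $f(OPT_{SM})>0$, and let $O$ be an optimal solution with exactly $\kappa$ elements. Consider the loop on Line~\ref{line:main} with the check $|S|<\kappa-1$ removed. The true algorithm keeps the first $\kappa-1$ elements that this loop adds. Let $u_t$ and $w_t$ be the element and threshold of step $t$, and let $S_t$ be the set after that step. Define $W_t=\kappa$ for $t\leq n$, and
\[
W_t=\sum_{o\in O\setminus S_t}\max\left\{1,\frac{\Delta f(S_{t-1},o)}{w_t}\right\}\qquad\text{for }t>n.
\]
Lemma~\ref{lem:mart} shows that $W_t$ can replace $\kappa$ in the usual greedy inequality.

\begin{restatable}{lemma}{lemmart}\label{lem:mart}
The sequence $(W_t)$ is a supermartingale. If $u_t$ is added in step $t$, then
\[f(O)-f(S_{t-1})\leq\left(W_t+\one[u_t\in O]\right)\Delta f(S_{t-1},u_t).\]
\end{restatable}

\subsection{Query lower bounds}
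\label{sec:lower}
We now show that the linear bounds cannot be improved, even if the approximation guarantee is relaxed by a constant factor. The hard instances are real-valued.

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
There is an absolute constant $c>0$ for which the following hold.
\begin{itemize}[noitemsep]
\item[(a)] Let $\gamma\in(0,1]$ and $1\leq\kappa\leq\gamma n/12$. A randomized algorithm for MSMP with expected ratio $\gamma$ on all nonnegative modular functions makes at least $c\gamma^6n$ queries in the worst case.
\item[(b)] Let $C\geq1$, $\epsilon\in(0,1/2]$, and let $k$ be a positive integer with $64\ln n\leq k\leq cn/(CL)$. Suppose that on every instance of MSCP with $|OPT|\leq k$, a randomized algorithm returns a solution of size at most $CLk$ with probability at least $1/2$. Then it makes at least $cn/C^4$ queries in the worst case.
\end{itemize}
\end{restatable}

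The range in part (a) is the right one up to a constant, since for $\kappa\geq\gamma n$ a random set achieves the ratio $\gamma$ with no queries. Both parts hide the optimal elements in noise. The noise must be bounded, since otherwise its largest values would compete with the optimum. We use independent variables $\xi_u$, $u\in U$, with density $\phi(x)=\frac{315}{256}(1-x^2)^4$ on $[-1,1]$. Lemma~\ref{lem:needle} says that $o(n)$ sum queries cannot locate a coordinate that has been raised by a constant, however large.

\begin{restatable}{lemma}{lemneedle}\label{lem:needle}
Fix $a\in\mathbb{R}^U$ and $\mu>0$. Consider a randomized algorithm that, on any input $y\in\mathbb{R}^U$, makes at most $m$ adaptive queries of the form $y(T)$ with $T\subseteq U$, and outputs a set $X$ of size at most $s$. Let $\Pr_v$ denote probability on the input $y=a+\xi+\mu\one_{\{v\}}$. Then
\[\sum_{v\in U}\Pr\nolimits_v[v\in X]\leq2s+32\mu^2\sqrt{mn}.\]
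\end{restatable}

\section{Appendix for Section \ref{sec:theory}}
The proofs for Sections~\ref{sec:cover}, \ref{sec:max} and \ref{sec:lower} follow in that order. Table~\ref{tab:results} summarizes the guarantees.

\begin{table}[ht]
\centering\small
\caption{Guarantees for MSCP (top, size factor up to rounding, for fixed $\alpha$ and $\delta$) and MSMP (bottom, approximation ratio).}
\label{tab:results}
\begin{tabular}{|l|c|c|}
\hline
Algorithm & Guarantee & Number of queries\\
\hline
greedy & $\ln(1/\epsilon)$ & $O(n\ln(1/\epsilon)|OPT|)$\\
\citet{chen2023}, threshold & $\ln(2/\epsilon)+1$ & $O(\frac n\epsilon\ln\frac n\epsilon)$\\
\citet{chen2023}, stochastic & $(1+\alpha)\lceil\ln(3/\epsilon)\rceil$ & $O(n\ln^2(1/\epsilon)\ln|OPT|)$\\
\linc & $(1+\alpha)\ln(1/\epsilon)$ & $O(n)$\\
Theorem~\ref{thm:lower}(b) & $O(\ln(1/\epsilon))$ & $\Omega(n)$\\
\hline
greedy & $1-(1-1/\kappa)^\kappa$ & $O(n\kappa)$\\
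\citet{mirzasoleiman2015} & $1-1/e-\epsilon$ & $O(n\ln(1/\epsilon))$\\
\citet{abdi2026} & $1-1/e-O(\log(\kappa+1)/\sqrt\kappa)$ & $4n+1$\\
\cool & $1-(1-1/\kappa)^\kappa$ & $7n+1$\\
Theorem~\ref{thm:lower}(a) & $\Omega(1)$ & $\Omega(n)$\\
\hline
\end{tabular}
\end{table}

\subsection{Additional content for Section \ref{sec:cover}}
We use the Efron--Stein inequality in the following form \citep[Section 3.1]{blm2013}. If $Y$ is a function of independent random variables, and for each $i$ the function $Y^{(i)}$ of these variables does not depend on the $i$-th one, then $\mathrm{Var}(Y)\leq\sum_i\E[(Y-Y^{(i)})^2]$.

\lemprobe*
\begin{proof}[Proof of Lemma~\ref{lem:probe}]
For $z\in\mathcal Z$, let $q_z$ be the probability that $z$ draws form a set of $h$ value at least $z$. If $q_z\geq z^{-3/4}/100$ for some level $z$, then $\test(z,1)$ alone gives
\[\E[h(G)]\geq\frac{q_z\,z}{z^{1/4}N}\geq\frac1{100N}.\]
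So assume that $q_z<z^{-3/4}/100$ for all $z\in\mathcal Z$. We prove the second alternative in four steps.

\textit{Step 1: Elements of large value are rare.}
Let $u$ be a draw and let $p_z=\Pr[h(u)\geq z]$. By monotonicity, $1-e^{-zp_z}\leq1-(1-p_z)^z\leq q_z\leq1/100$. Hence $zp_z\leq2q_z$, and so $p_z\leq z^{-7/4}/50$. Every value in $[1,g]$ lies in $[y,2y)$ for some level $y$. Summing geometric series gives
\begin{align}
\E[h(u)]&\leq1+\sum_{y\in\mathcal Z}2y\,p_y\leq1+\frac1{25}\sum_{y\in\mathcal Z}y^{-3/4}\leq2,\label{eq:first}\\
\E\left[h(u)^2\,\one[h(u)<z]\right]&\leq1+\sum_{y\in\mathcal Z,\,y<z}4y^2p_y\leq1+\frac2{25}\cdot\frac{z^{1/4}}{2^{1/4}-1}\leq2z^{1/4}\qquad(z\in\mathcal Z).\label{eq:second}
\end{align}

\textit{Step 2: A small random set hides little of $P$.}
Let $M$ be the set formed by $\lfloor\eta g/8\rfloor$ draws, and let $a_o=\E[\Delta h(M,o)]$ for $o\in P$. Subadditivity and \eqref{eq:first} give $\E[h(M)]\leq\eta g/4$. Therefore
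\[\sum_{o\in P}a_o\geq\E[h(M\cup P)-h(M)]\geq g'.\]
Since $g'\geq|P|\geq1$, at most $|P|-1$ of the numbers $a_o$ are smaller than $1$. Let $P_z=\{o\in P:z\leq a_o<2z\}$. Because $a_o\leq h(o)\leq g$, every $o$ with $a_o\geq1$ lies in $P_z$ for one level $z$. Hence
\begin{equation}\label{eq:mass}
\sum_{z\in\mathcal Z}2z|P_z|\geq g'-|P|+1.
\end{equation}

\textit{Step 3: A drawn element of $P_z$ is usually returned.}
Fix a level $z$ and write $\rho=\rho_z$, so that $\rho\leq z^{1/4}$. Call an element $u$ \textit{heavy} if $h(u)\geq z$. All elements of $P_z$ are heavy. Fix $o\in P_z$ and one of the $\rho^2z$ positions $i$ in $\test(z,\rho)$. Let $\mathcal E_{o,i}$ be the event that draw $i$ equals $o$, no other draw is heavy, and the test returns the block containing position $i$. We claim that
\begin{equation}\label{eq:event}
\Pr[\mathcal E_{o,i}]\geq\frac1{2n}.
\end{equation}
Condition on draw $i$ being $o$, and number the rows so that position $i$ is in row $1$. The probability that another draw is heavy is at most $\rho^2zp_z\leq1/50$. The probability that another block of row $1$ has value at least $z$ is at most $\rho q_z\leq1/100$. If neither happens and row $1$ is chosen, then $\mathcal E_{o,i}$ occurs, since the block of position $i$ has value at least $h(o)\geq z$. This proves \eqref{eq:event} when $\rho=1$.

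Now let $\rho\geq2$. The definition of $\rho_z$ gives $z^{1/4}\geq4\rho\geq8$, and the row length $b=\rho z$ is at most $\lfloor\eta g/8\rfloor$. Let $Y_r$ be the $h$ value of row $r$ after all heavy draws other than draw $i$ are deleted. Let $D$ be the set of elements that are not heavy among $b-1$ draws. We can couple $D$ and $M$ so that $D\subseteq M$. Submodularity and \eqref{eq:first} then give
\[
\E[Y_1]=\E[h(D\cup\{o\})]\geq\E[h(D)]+a_o\geq\E[h(D)]+z,\qquad
\E[Y_r]\leq\E[h(D)]+2\quad(r\neq1).
\]
Deleting one of the random draws $u$ from row $r$ changes $Y_r$ by at most $h(u)\one[h(u)<z]$. By the Efron--Stein inequality and \eqref{eq:second}, $\mathrm{Var}(Y_r)\leq2bz^{1/4}=2\rho z^{5/4}$ for every $r$. By Chebyshev's inequality,
\[
\Pr\left[\exists r:\ |Y_r-\E[Y_r]|\geq z/4\right]\leq\rho\cdot\frac{32\rho z^{5/4}}{z^2}\leq2z^{-1/4}\leq\frac14.
\]
Outside this event, $Y_1-Y_r>z/2-2>0$ for all $r\neq1$. When no other draw is heavy, the $Y_r$ are the true values of the rows, so row $1$ is chosen. The three bad events have total probability at most $1/50+1/100+1/4<1/2$, which proves \eqref{eq:event}.

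\textit{Step 4: Summing up.}
For a fixed level $z$, the events $\mathcal E_{o,i}$ are pairwise disjoint, because the unique heavy draw determines both $o$ and $i$. So $\test(z,\rho_z)$ returns a set that meets $P$ with probability at least $|P_z|\rho_z^2z/(2n)$. The probe runs this test with probability $1/(\rho_z^2N)$. By \eqref{eq:mass},
\[\Pr[G\cap P\neq\emptyset]\geq\sum_{z\in\mathcal Z}\frac{z|P_z|}{2nN}\geq\frac{g'-|P|+1}{4nN}.\qedhere\]
\end{proof}

\lemggc*
\begin{proof}[Proof of Lemma~\ref{lem:ggc}]
The claim is clear if the algorithm returns on Line~\ref{line:all}, so assume $gL<n$.

\textit{Number of queries.} For $x>0$ we have $\max\{1,\lfloor x\rfloor\}\geq x/2$. Therefore
\[1/\rho_z\leq8z^{-1/4}+\min\{1,16z/(\eta g)\}.\]
Summing over the powers of two $z\leq g$ gives $N=O(\ln(2/\eta))$, and so $B=O(n\ln^2(2/\eta))$. The algorithm makes at most $2B+n+1$ queries.

\textit{Size of the output.} Let $H$ be the sum of the values $h_S(G)$ over the iterations so far. Every probe returns a set with $h_S(G)\geq|G|$, and adding it multiplies $\tau-f_\tau(S)$ by $1-h_S(G)/g$. Hence at all times
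\[|S|\leq H\qquad\text{and}\qquad\tau-f_\tau(S)\leq\tau e^{-H/g}.\]
An iteration starts only if $\tau-f_\tau(S)>\epsilon\tau$, and then $H<gL$. In particular $|S'|<gL$ when the loop ends. Also, since $L\geq\ln2$, we always have $H\leq gL+g\leq3n$.

Suppose that Line~\ref{line:trim} is executed, and let $G'$ be the set of the $j=\lceil gL\rceil-|S'|$ elements that are kept. The recorded gains sum to $h_{S'}(G)\geq|G\setminus S'|$, so the $j$ largest ones sum to at least $j$. By submodularity, $h_{S'}(G')\geq j$. Thus $\tau-f_\tau(S'\cup G')\leq\tau e^{-(|S'|+j)/g}\leq\epsilon\tau$, and the output is a solution of size $\lceil gL\rceil$.

\textit{Probability of failure.} Let $k=|OPT|$ and suppose that $g\geq(1+\eta)k$. Then $g'=(1-\eta/4)g\geq(1+\eta/2)k$. Consider the loop without its limit on queries, and define
\[
\Phi=100NH+4nN\sum_{j=|OPT\setminus S|+1}^{k}\frac1{g'-j+1}.
\]
Both terms start at $0$ and never decrease. In any iteration, Lemma~\ref{lem:probe} applies to $h=h_S$ and $P=OPT\setminus S$. Under its first alternative, the first term grows by at least $1$ in conditional expectation. Under its second alternative the second term does, because a set $G$ that meets $P$ brings in the summand $j=|P|$. On the other hand,
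\[
\sum_{j=1}^k\frac1{g'-j+1}\leq1+\ln\frac{g'}{g'-k+1}\leq1+\ln\left(1+\frac2\eta\right).
\]
Together with $H\leq3n$, this shows that $\Phi\leq B$ at all times. So the expected number of iterations is at most $B$. Each iteration makes one query in conditional expectation, and hence the loop makes at most $B$ queries in expectation. By Markov's inequality it needs more than $2B$ queries with probability at most $1/2$.
\end{proof}

Pseudocode for \linc is given in Algorithm~\ref{alg:linc}. The \textit{$b$-coarsening} of an instance is obtained by splitting $U$ arbitrarily into $\lceil n/b\rceil$ parts of size at most $b$. The parts become the elements, and a set of parts has the value of its union. This is again an instance of MSCP, and its optimum has size at most $|OPT|$.

\begin{algorithm}[t]
\caption{\linc}\label{alg:linc}
\textbf{Input}: $\epsilon,\tau,\alpha,\delta$\\
\textbf{Output}: $S\subseteq U$
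\begin{algorithmic}[1]
\For{$\lceil\log_2(1/\delta)\rceil$ independent trials}
\State $\ell\gets1$, $\lambda\gets\lceil\log_2n\rceil$
\While{$\lambda\geq3$}\label{line:coarse}
\State $i\gets\lfloor\lambda/3\rfloor$, $b\gets2^i$
\State run \ggc $i+5$ times on the $b$-coarsening, with guess $b\ell$ and accuracy $1$
\If{some run succeeds} $\lambda\gets2i$
\Else{} $\ell\gets b\ell$, $\lambda\gets\lambda-i$
\EndIf
\EndWhile
\State $\eta\gets\alpha/3$, $J\gets\lceil\log_{1+\eta}24\rceil+1$, $t\gets\lceil\log_2(J+2)\rceil$, $lo\gets-1$, $hi\gets J+1$
\While{$hi-lo>1$}\label{line:fine}
\State $j\gets\lfloor(lo+hi)/2\rfloor$
\State run \ggc $t+3$ times with guess $g_j=\max\{1,\ell/2\}(1+\eta)^j$ and accuracy $\eta$
\If{some run succeeds} $hi\gets j$
\Else{} $lo\gets j$
\EndIf
\EndWhile
\EndFor
\State \textbf{return} the smallest among $U$ and all solutions found, viewed as subsets of $U$
\end{algorithmic}
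\end{algorithm}

\thmcover*
\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The output is always a solution, by Lemma~\ref{lem:ggc}. Let $k=|OPT|$. It suffices to show that one trial makes $O(n\ln^4(2/\alpha))$ queries and yields a solution of size at most $\lceil(1+\alpha)Lk\rceil$ with probability at least $1/2$.

\textit{The loop on Line~\ref{line:coarse}.} The integer $\lambda$ strictly decreases, so each value of $i$ occurs at most three times. Since $2^i\leq n$, Lemma~\ref{lem:ggc} bounds the number of queries by $\sum_{i\geq1}3(i+5)\,O(n/2^i)=O(n)$.

Throughout the loop we hold a solution of size at most $3\cdot2^\lambda\ell L$. At the start, $U$ is such a solution. A successful run gives a solution with at most $b\lceil b\ell L\rceil\leq3b^2\ell L$ elements of $U$, and then $2^\lambda$ is set to $b^2$. If all runs fail, then $2^\lambda\ell$ is unchanged. So when the loop ends we hold a solution of size at most $12\ell L$.

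The value $\ell$ can come to exceed $2k$ only if all $i+5$ runs fail for some guess larger than $2k$. By Lemma~\ref{lem:ggc}, this has probability at most $\sum_{i\geq1}3\cdot2^{-i-5}<1/8$. Assume that it does not happen. If $k\geq12\ell$, then we already hold a solution of size at most $Lk$. So assume also that $k<12\ell$.

\textit{The loop on Line~\ref{line:fine}.} This loop has at most $t=O(\ln(2/\alpha))$ iterations, so it makes $O(t^2n\ln^2(2/\eta))=O(n\ln^4(2/\alpha))$ queries. Our assumptions give $g_0\leq k$ and $g_J\geq(1+\eta)k$. Let $j^*$ be the least index with $g_{j^*}\geq(1+\eta)k$. Then $g_{j^*}\leq(1+\eta)^2k\leq(1+\alpha)k$. Except with probability $t2^{-t-3}<1/8$, every iteration with $j\geq j^*$ has a successful run. In that case $lo<j^*$ throughout, and so $hi\leq j^*\leq J$ at the end. Hence some run succeeded with a guess of at most $g_{j^*}$, and it returned a solution of size at most $\lceil(1+\alpha)Lk\rceil$. The trial therefore succeeds with probability at least $3/4$.
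\end{proof}

\corexact*
\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Subtract $f(\emptyset)$ from $f$ and $\tau$, and compute $d$ with $n$ queries. By submodularity, $\tau\leq d|OPT|$. If $d\geq2$, let $S$ be the output of \linc with $\epsilon=1/d$. If $d=1$, let $S=\emptyset$. In both cases $\tau-f_\tau(S)\leq|OPT|$. Now pass once through $U$ and add every element that increases $f_\tau$. By integrality this adds at most $|OPT|$ elements. Afterwards all marginal gains of $f_\tau$ are zero, so $f_\tau(S)=f_\tau(U)=\tau$.
\end{proof}

\subsection{Additional content for Section \ref{sec:max}}
Write $f^*=f(O)$. We first recall the short proof of the known estimate $f^*/2\leq f(A)\leq2f^*$. Every element outside $A$ has marginal gain at most $f(A)/\kappa$ with respect to the final set $A$, so $f^*\leq2f(A)$. If $|A|\leq\kappa$, then $f(A)\leq f^*$. Otherwise let $A'$ consist of the last $\kappa$ elements added to $A$. Then $f(A)\geq(1+1/\kappa)^\kappa f(A\setminus A')\geq2f(A\setminus A')$, and so $f^*\geq f(A')\geq f(A)-f(A\setminus A')\geq f(A)/2$. It follows that
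\begin{equation}\label{eq:range}
w_1\geq\frac{f^*}\kappa\qquad\text{and}\qquad w_{5n}\leq e^{-3}\cdot\frac{4f^*}\kappa\leq\frac{f^*}{4\kappa}.
\end{equation}

\lemmart*
\begin{proof}[Proof of Lemma~\ref{lem:mart}]
Write $W_t=\sum_{o\in O}Z_{o,t}$. Here $Z_{o,t}=1$ for $t\leq n$, and
\[Z_{o,t}=\one[o\notin S_t]\max\{1,\Delta f(S_{t-1},o)/w_t\}\qquad\text{for }t>n.\]
For $t\geq n$ and $o\notin S_t$ we have
\begin{equation}\label{eq:Z}
Z_{o,t}\geq\max\{1,\Delta f(S_t,o)/w_t\}.
\end{equation}
For $t>n$ this follows from submodularity. For $t=n$ it holds because $o$ was rejected in the first pass.

Fix $n\leq t<5n$ and condition on the first $t$ steps. If $o\in S_t$, then $Z_{o,t+1}=0$. If $o\notin S_t$ and $\Delta f(S_t,o)<w_{t+1}$, then $Z_{o,t+1}=1\leq Z_{o,t}$. In the remaining case, $o$ is added if $u_{t+1}=o$. For $t+1\leq4n$ this happens with probability $1/n$, so by \eqref{eq:Z},
\[
\E[Z_{o,t+1}]=\left(1-\frac1n\right)\frac{\Delta f(S_t,o)}{w_{t+1}}=\frac{\Delta f(S_t,o)}{w_t}\leq Z_{o,t}.
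\]
For $t+1>4n$ we have $w_{t+1}=w_t$, and \eqref{eq:Z} gives $Z_{o,t+1}\leq Z_{o,t}$ directly. Thus $(W_t)$ is a supermartingale.

Now suppose that $u_t$ is added, with gain $\Delta\geq w_t$. If $t\leq n$, then $W_t\Delta\geq\kappa w_1\geq f^*$ by \eqref{eq:range}. If $t>n$, then
\[
f^*-f(S_{t-1})\leq\sum_{o\in O\setminus S_{t-1}}\Delta f(S_{t-1},o)\leq w_tW_t+\one[u_t\in O]\,\Delta\leq(W_t+\one[u_t\in O])\,\Delta.\qedhere
\]
\end{proof}

\thmmax*
\begin{proof}[Proof of Theorem~\ref{thm:max}]
We query $f(\emptyset)$ once, and each of the $7n$ marginal gains takes one further query. The cases $\kappa=1$ and $f^*=0$ are immediate, so assume $\kappa\geq2$ and $f^*>0$.

For $1\leq j\leq\kappa-1$, let $t_j$ be the step in which the $j$-th element is added, or $t_j=5n$ if there is no such step. These are bounded stopping times, so $\E[W_{t_j}]\leq\kappa$ by Lemma~\ref{lem:mart}. Hence
\[Y=\frac1\kappa\sum_{j=1}^{\kappa-1}W_{t_j}\qquad\text{satisfies}\qquad\E[Y]\leq\kappa-1.\]
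It now suffices to show that in every outcome the output $S$ satisfies
\begin{equation}\label{eq:path}
f^*-f(S)\leq\left(1-\frac1\kappa\right)^\kappa\frac{Y}{\kappa-1}\,f^*.
\end{equation}
Let $T$ be the set that the algorithm holds before Line~\ref{line:last}. Since $S_{t_j}\subseteq T$, we have $W_{t_j}\geq|O\setminus T|\geq1$ for all $j$.

Suppose first that $|T|=\kappa-1$. Put $x_j=W_{t_j}+\one[u_{t_j}\in O]$ for $j<\kappa$, and put $x_\kappa=|O\setminus T|$. The $j$-th element closes at least a $1/x_j$ fraction of the remaining distance to $f^*$. For $j<\kappa$ this is Lemma~\ref{lem:mart}, and for $j=\kappa$ it is the usual greedy inequality. The indicators sum to $|O\cap T|$, so $\sum_jx_j=\kappa(Y+1)$. By the inequalities between the geometric, arithmetic and harmonic means,
\[
\frac{f^*-f(S)}{f^*}\leq\prod_{j=1}^\kappa\left(1-\frac1{x_j}\right)\leq\left(1-\frac1\kappa\sum_{j=1}^\kappa\frac1{x_j}\right)^\kappa\leq\left(\frac Y{Y+1}\right)^\kappa.
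\]
The function $y^{\kappa-1}/(y+1)^\kappa$ on $y\geq0$ is maximized at $y=\kappa-1$, where it equals $(1-1/\kappa)^\kappa/(\kappa-1)$. This gives \eqref{eq:path}.

Suppose instead that $|T|<\kappa-1$. Then the last pass rejected every element of $O\setminus T$ because of its small gain. By \eqref{eq:range}, $f^*-f(S)\leq|O\setminus T|f^*/(4\kappa)$. Since $Y/(\kappa-1)\geq|O\setminus T|/\kappa$ and $(1-1/\kappa)^\kappa\geq1/4$, we again obtain \eqref{eq:path}.
\end{proof}

\subsection{Additional content for Section \ref{sec:lower}}

\lemneedle*
\begin{proof}[Proof of Lemma~\ref{lem:needle}]
By fixing its random bits, we may assume that the algorithm is deterministic. Let $\varphi(x)=\prod_u\phi(x_u)$ be the density of $\xi$. For $x\in(-1,1)^U$ let $r_u(x)=1-|x_u|$. We first show that for every $p\in\mathbb{R}^U$,
\begin{equation}\label{eq:shift}
\varphi(x+p)+\varphi(x-p)\geq2\varphi(x)\left(1-4\sum_u\frac{p_u^2}{r_u(x)^2}\right).
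\end{equation}
If $|p_u|\geq r_u(x)$ for some $u$, then the right side is negative. Otherwise, for each $u$,
\[
\frac{\sqrt{\phi(x_u+p_u)\phi(x_u-p_u)}}{\phi(x_u)}=\left(1-\frac{p_u^2}{(1-x_u)^2}\right)^2\left(1-\frac{p_u^2}{(1+x_u)^2}\right)^2\geq\left(1-\frac{p_u^2}{r_u(x)^2}\right)^4.
\]
Multiply over $u$, and use $\prod_i(1-\theta_i)\geq1-\sum_i\theta_i$ for $\theta_i\in[0,1]$. The inequality of arithmetic and geometric means then gives \eqref{eq:shift}.

Partition $\mathbb{R}^U$ into finitely many classes. Two vectors $x$ and $x'$ are in the same class if the algorithm queries the same sequence of sets and gives the same output on $a+x$ and on $a+x'$. For a class $\mathcal A$, let $\Pi$ be the orthogonal projection onto the span of the indicator vectors of its queries. The rank of $\Pi$ is at most $m$. Adding a vector from the kernel of $\Pi$ to a point of $\mathcal A$ changes no answer, so $\mathcal A$ is invariant under these translations. For $v\in U$ and $p=\mu\Pi\one_{\{v\}}$, this invariance gives
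\[
\Pr[\xi\pm\mu\one_{\{v\}}\in\mathcal A]=\Pr[\xi\pm p\in\mathcal A]=\int_{\mathcal A}\varphi(x\mp p)\,dx.
\]

Let $\Pr_v^-$ refer to the input $a+\xi-\mu\one_{\{v\}}$, and let $\Pr_0$ and $\E_0$ refer to the input $a+\xi$. Under $\E_0$, we write $\Pi$ for the projection of the class of $\xi$. Integrating \eqref{eq:shift} over each class whose output omits $v$, and adding the results, gives
\[
\Pr\nolimits_v[v\notin X]+\Pr\nolimits_v^-[v\notin X]\geq2\Pr\nolimits_0[v\notin X]-8\mu^2\,\E_0\left[\sum_u\frac{\Pi_{uv}^2}{r_u(\xi)^2}\right].
\]
Since $\Pr_v^-[v\notin X]\leq1$, it follows that
\[
\Pr\nolimits_v[v\in X]\leq2\Pr\nolimits_0[v\in X]+8\mu^2\,\E_0\left[\sum_u\frac{\Pi_{uv}^2}{r_u(\xi)^2}\right].
\]
Now sum over $v$. We have $\sum_v\Pi_{uv}^2=\Pi_{uu}\in[0,1]$, and $\sum_u\Pi_{uu}^2\leq\mathrm{tr}\,\Pi\leq m$. The Cauchy--Schwarz inequality gives
\[
\sum_v\Pr\nolimits_v[v\in X]\leq2s+8\mu^2\sqrt m\;\E\left[\Big(\sum_ur_u(\xi)^{-4}\Big)^{1/2}\right].
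\]
Finally, $\E[r_u(\xi)^{-4}]=\frac{315}{256}\int_{-1}^1(1+|x|)^4\,dx=\frac{315}{256}\cdot\frac{62}5<16$. By Jensen's inequality, the last expectation is at most $4\sqrt n$.
\end{proof}

\thmlower*
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Both parts use the same random weights. For $k\leq n/2$, let $O'$ be a uniformly random set of $k-1$ elements, let $v$ be uniform in $U\setminus O'$, and let $O=O'\cup\{v\}$. Define
\[y_u=2+\xi_u+\mu\one[u\in O].\]
Consider an algorithm that is told $O'$, makes at most $m$ sum queries to $y$, and outputs a set $X$ of size at most $s$. Conditioning on $O'$ and applying Lemma~\ref{lem:needle} gives
\begin{equation}\label{eq:pi}
\Pr[v\in X]\leq\frac{2s+32\mu^2\sqrt{mn}}{n-k+1}\leq\pi,\qquad\text{where }\pi=\frac{4s}n+64\mu^2\sqrt{\frac mn}.
\end{equation}
We also note that $v$ is uniform in $O$ given $O$. So if a set $X$ is computed from $y$, $O$ and independent randomness, then $\E|X\cap O|=k\Pr[v\in X]$.

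\textit{Part (a).} Take $k=s=\kappa$, $\mu=9/\gamma$ and $f(S)=y(S)$. The optimal value is at least $\mu\kappa$, so the output $X$ must satisfy $\E[f(X)]\geq9\kappa$. On the other hand, \eqref{eq:pi} and $\kappa\leq\gamma n/12$ give
\[\E[f(X)]\leq3\kappa+\mu\kappa\pi\leq6\kappa+64\mu^3\kappa\sqrt{m/n}.\]
Hence $m\geq(3/(64\mu^3))^2n=\Omega(\gamma^6n)$.

\textit{Part (b).} Suppose that the algorithm makes at most $m<cn/C^4$ queries. For small $c$ we have $k\leq n/2$, $m+1\leq n$ and $n\geq4$. Take $\mu=60C$, $s=30CLk$ and $\tau=1-\epsilon$. Let $\psi(x)=e^{-2x}$ on $[0,1/2]$ and $\psi(x)=2(1-x)/e$ on $[1/2,1]$. Then $\psi$ is convex and decreasing, and $\psi(1)=0$. Define
\[
f(S)=\min\left\{\tau,\ 1-\psi\left(\frac{|S\cap O|}k\right)\exp\left(-\frac2{\mu k}\sum_{u\in S}(2+\xi_u)\right)\right\}.
\]
Denote the two factors of the product by $F_1(S)$ and $F_2(S)$. Each is nonnegative and nonincreasing, and the amount by which it drops when an element $u\notin S$ is added is nonincreasing in $S$. The product has the same properties, because its drop equals
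\[\big(F_1(S)-F_1(S\cup\{u\})\big)F_2(S)+F_1(S\cup\{u\})\big(F_2(S)-F_2(S\cup\{u\})\big).\]
So $f$ is monotone and submodular. It is also nonnegative, and $f(O)=\tau$, so $|OPT|\leq k$. Since $2+\xi_u\geq1$, we have
\begin{equation}\label{eq:answers}
f(S)=\tau\ \text{ if }|S|\geq s,\qquad f(S)=\min\left\{\tau,1-e^{-2y(S)/(\mu k)}\right\}\ \text{ if }|S\cap O|\leq k/2.
\end{equation}

Call a set $S$ a \textit{hit} if $|S|<s$ and $|S\cap O|>k/16$. Every solution $S$ of size at most $CLk$ is a hit. Indeed, otherwise we would have $2y(S)/(\mu k)\leq L/10+1/8<L/3$. This would give $f(S)<1-\epsilon^{1/3}\leq(1-\epsilon)^2=(1-\epsilon)\tau$, where we used $\epsilon\leq1/2$.

Now simulate the algorithm for at most $m$ queries, using only sum queries to $y$. Answer each query of size at least $s$ by $\tau$, and every other query by the second formula in \eqref{eq:answers}. Let $T_1,T_2,\dots$ be the queried sets followed by the output, leaving out all sets of size at least $s$. All answers before the first hit are correct. Therefore this list contains a hit with probability at least $1/2$.

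Go through the list in order, and stop at $T_i$ with probability
\[q_i=\min\{1,\exp(|T_i\cap O|-k/16)\}.\]
Let $X$ be the set at which we stop, or $X=\emptyset$ if we never do. If the list contains a hit, then we stop. The probability of stopping at a set with $|T_i\cap O|\leq k/32$ is at most $(m+1)e^{-k/32}\leq1/n\leq1/4$. Thus $|X\cap O|>k/32$ with probability at least $1/4$, and so
\[\Pr[v\in X]=\E|X\cap O|/k\geq1/128.\]

Define $q_i'$ and $X'$ in the same way, with $O'$ in place of $O$. Then $q_i'\leq q_i\leq eq_i'$, and hence for every $i$,
\[q_i\prod_{j<i}(1-q_j)\leq e\,q_i'\prod_{j<i}(1-q_j').\]
It follows that $\Pr[v\in X]\leq e\Pr[v\in X']$. The set $X'$ has size at most $s$ and is computed from $O'$ and at most $m$ sum queries, so \eqref{eq:pi} applies to it. We conclude that
\[\frac1{128e}\leq\pi\leq120c+64\cdot3600\sqrt c,\]
which is false when $c$ is a small enough constant.
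\end{proof}

\end{document}
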